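\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
 {\renewcommand\theinnercustomthm{#1}\innercustomthm\itshape}{\endinnercustomthm}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\aim}{aim}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\adm}{adm}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\cost}{cost}
\newcommand{\K}{\mathbb K}
\newcommand{\x}{\mathbf x}
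\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\CC}{\mathcal K}

\begin{document}

\title[Sharpness of the admissible-set bound]{Sharpness of the admissible-set bound for squarefree ordinary and symbolic powers of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chau, Das, Roy and Saha used admissible sets to bound from below the regularity of squarefree ordinary and symbolic powers, and showed that block graphs attain the bound. We prove that every squarefree ordinary power of every chordal graph attains it, as they conjectured. For squarefree symbolic powers, we prove equality for all powers of Cohen-Macaulay chordal graphs, for the first three powers of all chordal graphs, and for strongly chordal graphs up to the induced matching number. The number three is best possible. We also show that, for an arbitrary graph, both kinds of $k$-th powers have regularity at most the matching number plus $k$. This proves a conjecture of Erey, Herzog, Hibi and Saeedi Madani and a conjecture of Seyed Fakhari.
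\end{abstract}

\maketitle

\section{Introduction}

Let $I(G)$ be the edge ideal of a graph $G$. The squarefree monomials in $I(G)^k$ generate the \emph{squarefree power} $I(G)^{[k]}$, and those in $I(G)^{(k)}$ generate the \emph{squarefree symbolic power} $I(G)^{\{k\}}$. The first ideal is nonzero up to the matching number $\nu(G)$, and the second up to the vertex covering number $\beta(G)$. The study of their Castelnuovo-Mumford regularity began in \cite{EHHS} and \cite{SF2}, respectively. For forests the two ideals coincide, and their regularity was determined by Erey and Hibi \cite{EH} and by Crupi, Ficarra and Lax \cite{CFL}.

Chau, Das, Roy and Saha \cite{CDRS} treated both constructions as instances of a \emph{squarefree-power-like function} $\mathtt F$, and proved the general inequality $\reg(\mathtt F(\mathcal H,k))\ge\adm^{\mathtt F}(\mathcal H,k)+k$ \cite[Theorem 3.7]{CDRS}. For graphs, its two cases are
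\begin{equation}\label{eq:lower}
\reg(I(G)^{[k]})\ge\aim(G,k)+k
\qquad\text{and}\qquad
\reg(I(G)^{\{k\}})\ge\ind(G,k)+k,
\end{equation}
each valid when the ideal is nonzero. Here $\aim(G,k)$ is the $k$-admissible matching number and $\ind(G,k)$ is the $k$-admissible independence number; both are recalled in Section~\ref{sec:prelim}. The same authors proved equality in \eqref{eq:lower} for block graphs, and for Cohen-Macaulay chordal graphs when $k=2$; see \cite{CDRSord} and \cite[Theorems 5.10 and 6.6]{CDRS}. These results suggest the following question.

\begin{question}
For which $k$ are the bounds \eqref{eq:lower} attained by all chordal graphs? Which upper bounds hold for arbitrary graphs?
\end{question}

Our first main result answers this for ordinary powers. It is the conjecture proposed in \cite{CDRSord}.

\begin{customthm}{\ref{thm:chordal}}
Let $G$ be a chordal graph. Then, for all $1\le k\le\nu(G)$,
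\[\reg(I(G)^{[k]})=\aim(G,k)+k.\]
\end{customthm}

The symbolic analogue was raised in \cite[Remark 6.7]{CDRS}, for $k$ up to the induced matching number $\nu_1(G)$. Without this restriction, recent work of Selvaraja \cite{Sel} on tolerance complexes shows that it can fail. That work produces split graphs for which $\reg(I(G)^{\{k\}})$ exceeds the largest degree of a minimal generator, already for $k=4$, and for a split graph this degree is $\ind(G,k)+k$. It also shows that the regularity can depend on the field. Our second main result gives three situations in which the formula does hold.

\begin{customthm}{\ref{thm:CM} and Theorem \ref{thm:small}}
Let $G$ be a chordal graph and $1\le k\le\beta(G)$. Then
\[\reg(I(G)^{\{k\}})=\ind(G,k)+k\]
in each of the following cases:
\begin{enumerate}
\item $G$ is Cohen-Macaulay;
\item $k\le3$;
\item $G$ is strongly chordal and $\ind(G,k)\ge k-1$. This inequality holds whenever $k\le\nu_1(G)$.
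\end{enumerate}
\end{customthm}

The numerical hypotheses are optimal. For every $k\ge4$ the formula fails for a chordal graph with $\nu_1(G)\ge k$, and it fails for a strongly chordal graph with $\ind(G,k)=k-2$ (Examples~\ref{ex:sun} and~\ref{ex:strong}). Thus the question in \cite[Remark 6.7]{CDRS} has a positive answer exactly for $k\le3$.

Our third main result needs no hypothesis on the graph.

\begin{customthm}{\ref{thm:EHHS} and Theorem \ref{thm:SF}}
For every graph $G$, each of the ideals $I(G)^{[k]}$ and $I(G)^{\{k\}}$, if nonzero, has regularity at most $\nu(G)+k$.
\end{customthm}

For $I(G)^{[k]}$, this was conjectured by Erey, Herzog, Hibi and Saeedi Madani \cite{EHHS}, and Seyed Fakhari \cite{SF1} obtained the weaker bound $\lfloor|V(G)|/2\rfloor+k$. For $I(G)^{\{k\}}$, it is \cite[Conjecture 1.1]{SF2}, which was verified there for $k\le2$, for chordal graphs and for Cameron-Walker graphs.

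The paper is arranged as follows. Section~\ref{sec:prelim} collects the background. Section~\ref{sec:runs} develops a method for bounding the regularity of a squarefree-power-like function from above, and Section~\ref{sec:all} treats arbitrary graphs. Section~\ref{sec:ord} deals with squarefree powers of chordal graphs, and Sections~\ref{sec:CM} and~\ref{sec:small} with their squarefree symbolic powers.

\section{Preliminaries and basic results}\label{sec:prelim}

We refer to \cite{HH,LP} for undefined terminology. Throughout, $\K$ is an arbitrary field, $G$ is a finite simple graph on the vertex set $V$, and $R=\K[V]$. We write $S+v$ and $S-v$ for $S\cup\{v\}$ and $S\setminus\{v\}$, and $\x_S$ for the product of the variables in $S$.

\subsection{Graphs and admissible sets}
For $S\subseteq V$, let $\alpha(S)$, $\beta(S)=|S|-\alpha(S)$, $\nu(S)$ and $\comp(S)$ be the independence number, the vertex covering number, the matching number and the number of components of $G[S]$. The vertex covers of $G[S]$ are the traces on $S$ of the vertex covers of $G$. Hence
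\[
\x_S\in I(G)^{[k]}\iff\nu(S)\ge k,\qquad \x_S\in I(G)^{\{k\}}\iff\beta(S)\ge k.
\]
Let $\core(S)$ be the intersection of the maximum independent sets of $G[S]$. Equivalently, it is the set of $u\in S$ with $\beta(S-u)=\beta(S)$. Taking the partition into components in \cite[Definition 4.3]{CDRS}, we see that $C\subseteq V$ is \emph{$k$-admissible} if and only if
\[
\core(C)=\emptyset\quad\text{and}\quad k\le\beta(C)\le\comp(C)+k-1.
\]
The support of a minimal generator of $I(G)^{\{k\}}$ is an example. The invariants in \eqref{eq:lower} are
\begin{align*}
\ind(G,k)&=\max\{\alpha(C): C\text{ is $k$-admissible}\},\\
\aim(G,k)&=\max\{|M|: M\text{ is a matching with }|M|\le\comp(V(M))+k-1\}.
\end{align*}

A vertex is \emph{simplicial} if its neighbors form a clique, and is a \emph{leaf} if it has degree one. A chordal graph has a \emph{perfect elimination order}, that is, an order of $V$ in which the later neighbors of each vertex form a clique. A vertex $y$ is \emph{simple} if the sets $N[z]$, $z\in N[y]$, form a chain. Simple vertices are simplicial. A graph is \emph{strongly chordal} if every nonempty induced subgraph has a simple vertex \cite{Far}. Block graphs and interval graphs are strongly chordal. A graph is \emph{weakly chordal} if neither it nor its complement has an induced cycle of length at least five.

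\begin{lemma}\label{lem:last}
Fix a perfect elimination order of a chordal graph $G$. If $u\in S$ has no later neighbor in $S$, then $u$ is the last vertex of its component in $G[S]$.
\end{lemma}
\begin{proof}
Otherwise, take a shortest path in $G[S]$ from $u$ to the last vertex of the component. Its earliest vertex is not an inner vertex, since the path has no chord. So the earliest vertex is $u$, and $u$ has a later neighbor.
\end{proof}

\subsection{Matchings}
A vertex $u\in S$ is \emph{inessential in $S$} if $\nu(S-u)=\nu(S)$, and \emph{essential in $S$} otherwise. Let $A$ be the Tutte matrix of $G$. It is the skew-symmetric $V\times V$ matrix with one indeterminate over $\mathbb Q$ for each edge, and zeros elsewhere. By a theorem of Tutte and Lov\'asz (see \cite{LP}), the principal submatrix $A[S]$ has rank $2\nu(S)$. Vectors indexed by $S$ are extended by zero to $V$. Part (2) of the next lemma is a form of the stability lemma of Gallai-Edmonds theory.

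\begin{lemma}\label{lem:match}
Let $S\subseteq V$ and $w\in V\setminus S$.
\begin{enumerate}
\item $\nu(S+w)>\nu(S)$ if and only if $w$ has a neighbor that is inessential in $S$.
\item If $z$ is essential in $S$ and has a neighbor $y$ that is inessential in $S$, then $z$ is essential in $S+w$.
\item A vertex $u$ is inessential in $S$ if and only if some vector in $\ker A[S]$ has nonzero $u$-coordinate.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate. For (3), such a vector exists exactly when column $u$ of $A[S]$ depends on the other columns. By skew-symmetry, this means that $A[S-u]$ and $A[S]$ have the same rank.

Suppose that (2) fails. Then $\nu(S+w)=\nu(S-z+w)\le\nu(S)$. Let $M$ be a maximum matching of $G[S]$ missing $y$, and $M'$ a maximum matching of $G[S+w]$ missing $z$. Both are maximum in $G[S+w]$, so the component of $z$ in their symmetric difference is an even path from $z$ to a vertex missed by $M$. Switch $M$ along this path. If the path does not end at $w$, we get a maximum matching of $G[S]$ missing $z$. If it does, we get a maximum matching of $G[S+w]$ missing the adjacent vertices $y$ and $z$. Both are impossible.
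\end{proof}

\subsection{Regularity}
The zero module has regularity $-\infty$. We use the following results.
\begin{enumerate}[label=(\alph*)]
\item \emph{Hochster's formula} \cite{HH}. The regularity of a Stanley-Reisner ring $\K[\Delta]$ is the largest $s$ such that $\widetilde H_{s-1}(\Delta[W];\K)\ne0$ for some vertex set $W$.
\item \emph{Restriction} \cite[Lemma 4.4]{HHZ04}. If $J'$ is generated by the squarefree monomials in a monomial ideal $J$, then $\reg(R/J')\le\reg(R/J)$.
\item \emph{Woodroofe's theorem} \cite[Theorem 14]{Woo}. If $G$ is weakly chordal, then $\reg(R/I(G))=\nu_1(G)$.
\end{enumerate}

\section{Squarefree-power-like functions, runs and regularity}\label{sec:runs}

In this section, $f$ is an integer-valued function on the subsets of $V$ with $f(\emptyset)=0$ and $f(S)\le f(S+v)\le f(S)+1$. We fix $k\ge1$ and put $J=(\x_S:f(S)\ge k)$. Each value $\mathtt F(\mathcal H,k)$ of a squarefree-power-like function has this form. The cases we need are $f=\nu$ and $f=\beta$.

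For disjoint sets $P,U\subseteq V$, put
\[
J_{P,U}=(\x_T:T\subseteq U,\ f(P\cup T)\ge k)\subseteq\K[U],\qquad
\rho(P,U)=|P|+\reg(\K[U]/J_{P,U}).
\]
For $v\in U$, the exact sequence given by multiplication by $v$ yields
\begin{equation}\label{eq:branch}
\rho(P,U)\le\max\{\rho(P+v,U-v),\ \rho(P,U-v)\}.
\end{equation}
We think of \eqref{eq:branch} as a \emph{test} of $v$, in which $v$ is either \emph{accepted} or \emph{rejected}. Iterating such tests is the familiar method of decision trees; see \cite{For} and \cite[Lemma 4.2]{SF2}. Our procedure postpones the test of a vertex until it can affect $f$.

\begin{definition}\label{def:run}
Fix an order $v_1,\dots,v_n$ of $V$. A \emph{run} produces sets $P_i$ of accepted vertices and $D_i$ of deferred vertices, starting from $P_0=D_0=\emptyset$. At stage $i$, write $P=P_{i-1}$, $D=D_{i-1}$ and $v=v_i$. If $f(P\cup D+v)=f(P)$, then $v$ is deferred, that is, added to $D$. Otherwise $v$ is tested. If it is rejected, the stage ends. If it is accepted, the stage has one of three types.
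\begin{enumerate}[leftmargin=2.2cm]
\item[\textbf{Type I}] $f(P+v)>f(P)$. The stage ends.
\end{enumerate}
If $f(P+v)=f(P)$, call $d\in D$ a \emph{partner} of $v$ when $f(P+v+d)>f(P)$. The partners are tested in order, and removed from $D$ when tested, until one is accepted or none is left.
\begin{enumerate}[leftmargin=2.2cm]
\item[\textbf{Type II}] A partner $d$ is accepted, so that $P_i=P+v+d$.
\item[\textbf{Type III}] All partners are rejected, so that $P_i=P+v$.
\end{enumerate}
A run is determined by the outcomes of its tests, which are arbitrary. We write $n_1,n_2,n_3$ for the numbers of stages of the three types, and call $n_2+n_3$ the \emph{weight} of the run.
\end{definition}

Every run satisfies
\begin{equation}\label{eq:count}
f(P_n)=n_1+n_2,\qquad |P_n|-f(P_n)=n_2+n_3.
\end{equation}
Call the order \emph{suitable} for $f$ if the following holds at every stage of every run: whenever $D'\subseteq D$ and $f(P\cup D'+v)>f(P+v)=f(P)$, the set $D'$ contains a partner of $v$. For a suitable order, $v$ has at least one partner at every stage of Type II or III.

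\begin{proposition}\label{prop:run}
Suppose that the order is suitable for $f$. Then $f(P_i\cup D_i)=f(P_i)$ at every stage of every run. If $J\ne0$, there is a run with $f(P_n)\le k-1$ whose weight is at least $\reg(J)-k$.
\end{proposition}
\begin{proof}
We prove the equality by induction on $i$. It is clear if $v$ is deferred or rejected. In Types I and II, we have $f(P_i\cup D_i)\le f(P\cup D)+1=f(P_i)$. In Type III, the set $D_i$ contains no partner, and suitability applies.

By \eqref{eq:branch}, the outcomes can be chosen so that $\rho(P,U)$ never decreases, where $U$ is the set of untested vertices. Then $0\le\reg(R/J)\le\rho(P_n,D_n)$. The ideal $J_{P_n,D_n}$ is therefore proper, so $f(P_n)\le k-1$. By the first assertion, this ideal is zero. Hence $\reg(J)\le|P_n|+1\le k+n_2+n_3$ by \eqref{eq:count}.
\end{proof}

\begin{lemma}\label{lem:suitable}
Every order is suitable for $\nu$.
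\end{lemma}
\begin{proof}
We argue by induction on the stage, so we may assume $\nu(P\cup D)=\nu(P)$, as in the preceding proof. Let $M$ be a maximum matching of $G[P]$. If $\nu(P\cup D'+v)>\nu(P)$, then $G[P\cup D'+v]$ contains an $M$-augmenting path. Its inner vertices lie in $P$, and one of its ends must be $v$. If $\nu(P+v)=\nu(P)$, the other end lies in $D'$ and is a partner of $v$.
\end{proof}

\section{Applications to arbitrary graphs}\label{sec:all}

In this section we prove the two bounds in terms of the matching number. We begin with ordinary powers.

\begin{theorem}\label{thm:EHHS}
For every graph $G$ and $1\le k\le\nu(G)$, we have $\reg(I(G)^{[k]})\le\nu(G)+k$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:run} and Lemma~\ref{lem:suitable}, it suffices to show that every run for $\nu$ has weight at most $\nu(G)$. Let $i$ be a stage of Type II or III, and let $d_i$ be a partner of $v_i$. By Lemma~\ref{lem:match}(3), there are vectors
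\[
\kappa_i\in\ker A[P_{i-1}+v_i],\qquad\lambda_i\in\ker A[P_{i-1}+d_i],
\]
where $\kappa_i$ has $v_i$-coordinate $1$ and $\lambda_i$ has $d_i$-coordinate $1$. Then $\lambda_i^{\top}A\kappa_i=(A\kappa_i)_{d_i}$. This is nonzero, since otherwise $\kappa_i\in\ker A[P_{i-1}+v_i+d_i]$, whereas $v_i$ is essential in that set.

If $i<j$ are two such stages, then $\kappa_i$ is supported on $P_{j-1}$, where both $A\kappa_j$ and $A\lambda_j$ vanish. So the Gram matrix of the vectors $\kappa_i$ and $\lambda_i$ with respect to $A$ has the form $\left(\begin{smallmatrix}0&B\\-B^{\top}&*\end{smallmatrix}\right)$, where $B$ is triangular and invertible. Hence $2(n_2+n_3)\le\operatorname{rank}A=2\nu(G)$.
\end{proof}

For symbolic powers we leave an independent set untested, and estimate the remaining ideal by the approximation method of Derksen and Sidman. The next lemma is a special case of their results \cite{DS}; we include their argument.

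\begin{lemma}\label{lem:DS}
Let $S$ be a polynomial ring over $\K$ with graded maximal ideal $\m$, and let $r\ge0$. Let $J\subseteq J_i$ and $\p_i$ be finitely many graded ideals such that $\p_iJ_i\subseteq J$ and $\sum_i\p_i=\m$. If $\reg(S/J_i)\le r-1$ for all $i$, then $\reg(S/J)\le r$.
\end{lemma}
\begin{proof}
We may assume that $\K$ is infinite. We use induction on $\dim S$, the case $S=\K$ being clear. For a finitely generated graded module $N$ and a general linear form $\ell$, one has $\reg(N)=\max\{\reg(H^0_\m(N)),\reg(N/\ell N)\}$; see \cite{CH}. The hypotheses therefore pass to $S/(\ell)$, and $\reg(S/(J,\ell))\le r$.

Put $H=H^0_\m(S/J)=J^{\rm sat}/J$. It remains to show that $H_j=0$ for $j>r$. A form $g\in J^{\rm sat}$ of degree at least $r$ lies in every $J_i$, so $\m g\subseteq J$. Thus $(\ell H)_j=0$ for $j>r$. Since $\ell$ is a nonzerodivisor on $S/J^{\rm sat}$, the module $H/\ell H$ embeds in $H^0_\m(S/(J,\ell))$, which also vanishes in these degrees.
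\end{proof}

\begin{lemma}\label{lem:intersection}
Let $\p_x\subseteq S$, $x\in X$, be finitely many ideals generated by variables, and put $\p_U=\sum_{x\in U}\p_x$ for $U\subseteq X$. Let $e$ be an integer-valued function on the subsets of $X$ with $e(\emptyset)\le0$ and $e(U+x)\le e(U)+1$. Put $J=\bigcap_{U\subseteq X}\p_U^{e(U)}$, where powers with nonpositive exponent equal $S$. Then
\[\reg(S/J)\le|X|+e(\emptyset)-1.\]
\end{lemma}
\begin{proof}
Let $r$ be the right-hand side. If $r<0$, then $e(U)\le0$ for all $U$, and $J=S$. Suppose that $r\ge0$. After discarding unused variables, we may assume $\p_X=\m$. Put $J_x=\bigcap_{U\subseteq X-x}\p_U^{e(U)}$. By induction on $|X|$, we have $\reg(S/J_x)\le r-1$. If $x\in U$, then $\p_x\p_{U-x}^{e(U-x)}\subseteq\p_U^{e(U)}$. Hence $\p_xJ_x\subseteq J\subseteq J_x$, and Lemma~\ref{lem:DS} applies.
\end{proof}

\begin{theorem}\label{thm:SF}
Let $G$ be a graph and $1\le k\le\beta(G)$. For every independent set $D$,
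\[\reg(I(G)^{\{k\}})\le|N(D)|+\alpha(V\setminus N[D])+k.\]
In particular, $\reg(I(G)^{\{k\}})\le\nu(G)+k$.
\end{theorem}
\begin{proof}
Put $Z=V\setminus N[D]$ and $f=\beta$. By \eqref{eq:branch}, it suffices to prove that $\rho(P,D)\le|N(D)|+\alpha(Z)+k-1$ for every $P\subseteq V\setminus D$. Let $X=P\cap N(D)$ and $Z'=P\cap Z$. For $T\subseteq D$, we have
\[
\alpha(P\cup T)=\max_{U\subseteq X}\bigl(\alpha(U\cup Z')+|T\setminus N(U)|\bigr).
\]
Therefore $\beta(P\cup T)\ge k$ if and only if
\[
|T\cap N(U)|\ge e(U):=k-|P|+\alpha(U\cup Z')\quad\text{for all }U\subseteq X.
\]
If $e(\emptyset)>0$, then $J_{P,D}=0$ and $\rho(P,D)=|P|\le\alpha(Z')+k-1$. Otherwise $J_{P,D}$ is generated by the squarefree monomials in the ideal of Lemma~\ref{lem:intersection}, with $\p_x=(N(x)\cap D)$. By restriction,
\[
\rho(P,D)\le|P|+|X|+e(\emptyset)-1=|X|+\alpha(Z')+k-1.
\]
This proves the first assertion.

For the second, we use a standard property of critical independent sets (see \cite{Lar}). Choose $D$, possibly empty, with $|D|-|N(D)|$ maximal. Every $X_0\subseteq N(D)$ has at least $|X_0|$ neighbors in $D$, since otherwise $D\setminus N(X_0)$ would be a better choice. Every independent set $F\subseteq Z$ has at least $|F|$ neighbors in $Z$, since otherwise $D\cup F$ would be a better choice. By Hall's theorem, $N(D)$ can be matched into $D$, and a maximum independent set of $G[Z]$ can be matched into the rest of $Z$. Hence $|N(D)|+\alpha(Z)\le\nu(G)$.
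\end{proof}

\section{Squarefree powers of chordal graphs}\label{sec:ord}

In this section we turn a run for $\nu$ into an admissible matching. The following lemma allows us to remove accepted vertices that would join too many components.

\begin{lemma}\label{lem:drop}
Consider a run for $\nu$. Suppose that stage $j$ has Type I, and that $z=v_j$ has a neighbor $y$ which is inessential in $P_l$ for all $l\ge j$. Then there is a run in which $z$ is rejected and all other stages proceed as before. It has the same numbers $n_2$ and $n_3$, and one stage of Type I fewer.
\end{lemma}
\begin{proof}
Rejecting $z$ does not change $D_j$. Stage $l$ only compares values of $\nu$ on sets $S$ with
\[P_{l-1}\subseteq S\subseteq P_{l-1}\cup D_{l-1}+v_l.\]
So it suffices to show, for $l>j$, that $\nu(S-z)=\nu(S)-1$ for each of these sets. We use induction on $l$. The vertex $z$ is essential in $P_{l-1}$: for $l=j+1$ by the definition of Type I, and otherwise by the induction hypothesis. For $D'\subseteq D_{l-1}$ we have $\nu(P_{l-1}\cup D')=\nu(P_{l-1})$, so $y$ is inessential in $P_{l-1}\cup D'$. Now build $S$ from $P_{l-1}$ by adding its deferred vertices one at a time, and finally $v_l$ if it belongs to $S$. By Lemma~\ref{lem:match}(2), the vertex $z$ remains essential at each step.
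\end{proof}

\begin{theorem}\label{thm:chordal}
Let $G$ be a chordal graph. Then, for all $1\le k\le\nu(G)$,
\[\reg(I(G)^{[k]})=\aim(G,k)+k.\]
\end{theorem}
\begin{proof}
By \eqref{eq:lower}, only the upper bound is needed. Fix a perfect elimination order. Among the runs for $\nu$ with $\nu(P_n)\le k-1$ and weight at least $\reg(I(G)^{[k]})-k$, choose one with $n_1$ minimal. Such runs exist by Proposition~\ref{prop:run}.

Let $Q$ be the vertex set of a component of $G[P_n]$ without a perfect matching. Choose $i$ minimal such that some nonzero $\kappa\in\ker A[Q]$ is supported on $P_i$. Then $\kappa\in\ker A[P_l]$ for all $l\ge i$, and the support of $\kappa$ contains a vertex accepted at stage $i$. The vertices accepted at a stage $i$ of Type I or II are essential in $P_i$. So, by Lemma~\ref{lem:match}(3), stage $i$ has Type III, and the vertex $y_Q=v_i\in Q$ is inessential in $P_l$ for all $l\ge i$.

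\smallskip\noindent
\textbf{Claim 1.} Every later neighbor of $y_Q$ is rejected at its own stage.

Let $v_j$ be a later neighbor. By Lemma~\ref{lem:match}(1), we have $\nu(P_{j-1}+v_j)>\nu(P_{j-1})$. Hence $v_j$ is tested at stage $j$. If it were accepted, the stage would have Type I, and Lemma~\ref{lem:drop} together with \eqref{eq:count} would contradict the minimality of $n_1$.

\smallskip\noindent
\textbf{Claim 2.} $Q\subseteq P_i$ and $|Q|=2\nu(Q)+1$.

By Claim 1 and Lemma~\ref{lem:last}, the last vertex of $Q$ is $y_Q$. So a vertex of $Q\setminus P_i$ would be a partner accepted at a stage $j>i$ of Type II. An augmenting path in $G[P_j]$ joins it to $v_j$, which gives the contradiction $v_j\in Q$. Thus $Q\subseteq P_i$. By the choice of $i$, no nonzero vector in $\ker A[Q]$ vanishes at $y_Q$. Hence this kernel has dimension one, and the claim follows.

\smallskip\noindent
\textbf{Claim 3.} If $x_Q$ is a partner of $y_Q$, then $G[Q+x_Q]$ has a perfect matching.

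We have $\nu(P_i+x_Q)>\nu(P_i)$ and $\nu(P_{i-1}+x_Q)=\nu(P_{i-1})$. By Lemma~\ref{lem:match}(1), the vertex $x_Q$ has a neighbor $u$ that is inessential in $P_i$, but no neighbor that is inessential in $P_{i-1}$. The components of $G[P_i]$ other than $G[Q]$ are components of $G[P_{i-1}]$. Hence $u\in Q$, and $u$ is inessential in $Q$. Now apply Claim 2.

\smallskip
Let $r$ be the number of components $Q$ as above. By Claim 2, $r=|P_n|-2\nu(P_n)$. Choose one partner $x_Q$ for each $Q$. These vertices are distinct and lie outside $P_n$, because they were rejected at different stages. Let $W$ consist of $P_n$ and the vertices $x_Q$. By Claim 3, the graph $G[W]$ has a perfect matching $M$, and
\[
|M|=\nu(P_n)+r=|P_n|-\nu(P_n)=n_2+n_3.
\]
Every vertex of $W$ was accepted or deferred at its own stage. By Claim 1, no $y_Q$ has a later neighbor in $W$, so Lemma~\ref{lem:last} gives $\comp(W)\ge r$. Hence $|M|\le\comp(W)+k-1$, and $\reg(I(G)^{[k]})-k\le|M|\le\aim(G,k)$.
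\end{proof}

\section{Squarefree symbolic powers of Cohen-Macaulay chordal graphs}\label{sec:CM}

We now consider runs for $\beta$. On a chordal graph they follow Gavril's greedy construction of a maximum independent set \cite{Gav}.

\begin{proposition}\label{prop:symb}
Let $G$ be chordal and $1\le k\le\beta(G)$. Then there is a matching $M$ such that
\[
\reg(I(G)^{\{k\}})-k\le|M|\le\comp(V(M))+k-1,
\]
and such that some independent set contains one vertex of each edge of $M$. In particular, $\reg(I(G)^{\{k\}})\le\aim(G,k)+k$.
\end{proposition}
\begin{proof}
Fix a perfect elimination order and a run for $\beta$. Let $F_i\subseteq P_i$ consist of the partners accepted at stages $j\le i$ of Type II and the vertices $v_j$ of stages $j\le i$ of Type III. We show by induction that
\begin{enumerate}[label=(\roman*)]
\item $F_i\cup D_i$ is independent, and
\item every vertex of $P_i\setminus F_i$ is a later neighbor of a vertex of $F_i$.
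\end{enumerate}
Assume this for $i-1$, and let $D'\subseteq D_{i-1}$. Each vertex of $F_{i-1}\cup D'$ forms a clique with its later neighbors, and these cliques cover $P_{i-1}\cup D'$. Hence $\alpha(P_{i-1}\cup D')=|F_{i-1}|+|D'|$. They also cover $v_i$ if $v_i$ has a neighbor in $F_{i-1}\cup D'$; otherwise $v_i$ enlarges this independent set. Therefore
\[
\beta(P_{i-1}\cup D'+v_i)>\beta(P_{i-1})\iff v_i\text{ has a neighbor in }F_{i-1}\cup D'.
\]
So $v_i$ is deferred exactly when it has no neighbor in $F_{i-1}\cup D_{i-1}$. If it is accepted, the stage has Type I exactly when $v_i$ has a neighbor in $F_{i-1}$. In the other two types, its partners are its neighbors in $D_{i-1}$. This gives (i) and (ii) for $i$, and shows that the order is suitable.

Take the run provided by Proposition~\ref{prop:run}. For each stage $i$ of Type II or III, join $v_i$ to a partner, using the accepted one in Type II. These edges form a matching $M$ of size $n_2+n_3$, and $F_n$ contains one vertex of each. If stage $i$ has Type III, then every later neighbor of $v_i$ is tested at its own stage, and is either rejected or of Type I. So it is not in $V(M)$. Lemma~\ref{lem:last} gives $\comp(V(M))\ge n_3$, and $n_2\le k-1$ by \eqref{eq:count}.
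\end{proof}

By \cite{HHZ06}, a chordal graph is Cohen-Macaulay if and only if $V$ has a partition into cliques $W_j=N[s_j]$, where each $s_j$ is a simplicial vertex.

\begin{theorem}\label{thm:CM}
Let $G$ be a Cohen-Macaulay chordal graph. Then, for all $1\le k\le\beta(G)$,
\[\reg(I(G)^{\{k\}})=\ind(G,k)+k.\]
\end{theorem}
\begin{proof}
Call $C\subseteq V$ \emph{standard} if every nonempty part $C\cap W_j$ contains $s_j$ and at least one other vertex. Any vertex of a standard set $C$, together with the vertices $s_j$ of the other nonempty parts, forms a maximum independent set of $G[C]$. Hence $\core(C)=\emptyset$, and $\alpha(C)$ is the number of nonempty parts.

Let $M$ and the independent set $F$ be as in Proposition~\ref{prop:symb}. By \eqref{eq:lower}, it suffices to show that $\ind(G,k)\ge|M|$. For $e\in M$, let $W_{j(e)}$ be the clique containing the vertex of $e\cap F$. The indices $j(e)$ are distinct. Since $N[s_{j(e)}]=W_{j(e)}$, the edge $e$ has a vertex $u_e\in W_{j(e)}-s_{j(e)}$. The set $C=\{u_e,s_{j(e)}:e\in M\}$ is standard, and $\alpha(C)=\beta(C)=|M|$. Each $s_{j(e)}$ is a leaf of $G[C]$, and the vertices $u_e$ meet every component of $G[V(M)]$. So $\comp(C)\ge\comp(V(M))$. If $|M|\ge k$, it follows that $C$ is $k$-admissible.

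Suppose that $|M|<k$. Adding a vertex to a nonempty part, or adding $s_j$ and one of its neighbors to an empty part, keeps $C$ standard and raises $\beta(C)$ by one. Since $\sum_j(|W_j|-1)=\beta(G)\ge k$, we reach a standard set $C'\supseteq C$ with $\beta(C')=k$. It is $k$-admissible, and $\alpha(C')\ge|M|$.
\end{proof}

\section{Small squarefree symbolic powers and strongly chordal graphs}\label{sec:small}

The vertex set of the matching in Proposition~\ref{prop:symb} can have a nonempty core. To control the core, we now keep track of homology and not only of regularity.

For $P\subseteq V$ and $t\in\mathbb Z$, let $\CC(G,P,t)$ be the augmented chain complex over $\K$ of the simplicial complex $\{T\subseteq V\setminus P:\beta(P\cup T)\le t\}$. We label the basis element $T$ by $S=P\cup T$ and place it in degree $|S|$. Every chain complex below is a subquotient of such a complex spanned by a family of sets, so it is determined by that family.

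\begin{definition}
The triple $(G,P,t)$ \emph{has level $m$} if $\CC(G,P,t)$ has nonzero homology in degree $t+m$. A triple may have several levels. An \emph{$m$-witness} for $(G,P,t)$ is a set $C\subseteq V$ such that
\[
\core(C)\subseteq P,\qquad\alpha(C)\ge m,\qquad\cost(C):=\beta(C)+|\core(C)|-\comp(C)\le t.
\]
\end{definition}

\begin{lemma}\label{lem:rules}
Suppose that $(G,P,t)$ has level $m$, and let $x\in V\setminus P$.
\begin{enumerate}
\item At least one of $(G\setminus x,P,t)$ and $(G,P+x,t)$ has level $m$.
\item $\CC(G,P,t)$ has the same homology as its quotient $\CC_x(G,P,t)$ spanned by the sets $S$ with $P\subseteq S\subseteq V-x$ and $\beta(S)=t<\beta(S+x)$.
\item If $x'\notin P+x$ is simplicial and $N(x)\subseteq N(x')$, then $(G\setminus x',P,t)$ has level $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the long exact sequence of deletion and link. Part (2) holds because the star of $x$ is acyclic. In (3), a set $S$ containing $x'$ but not $x$ has a maximum independent set containing $x'$, and $x$ can be added to it. So $\CC_x(G,P+x',t)=0$, and we apply (1) to $x'$.
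\end{proof}

\begin{proposition}\label{prop:witness}
Let $G$ be chordal, and assume that $t\le2$ or that $G$ is strongly chordal. If $(G,P,t)$ has level $m$, then it has an $m$-witness.
\end{proposition}
\begin{proof}
Take a counterexample with $|V|$ minimal and, subject to this, $|P|$ maximal. The complex is nonzero, so $t\ge0$. If $V=\emptyset$, then $m=-t$ and the empty set is a witness. So $V\neq\emptyset$. We prove two claims, choose a special vertex $y$, and then construct a witness in four cases.

\smallskip\noindent
\textbf{Claim 1.} No simplicial vertex lies in $P$.

Suppose that $y\in P$ is simplicial. Apply Lemma~\ref{lem:rules}(1) to each vertex of $N(y)\setminus P$, and let $B$ be the set of neighbors of $y$ that are not deleted. In the resulting graph, $\beta(S)=|B|+\beta(S\setminus N[y])$ whenever $S\supseteq B+y$. Hence $(G\setminus N[y],P\setminus N[y],t-|B|)$ has level $m-1$, and so has an $(m-1)$-witness $C$. Then $C+y$ has the same cost and is an $m$-witness for $(G,P,t)$, a contradiction.

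\smallskip\noindent
\textbf{Claim 2.} Every neighbor of a simplicial vertex lies in $P$.

Suppose that $x$ is simplicial and $y\in N(x)\setminus P$. By minimality, $(G\setminus y,P,t)$ does not have level $m$. So $(G,P+y,t)$ has level $m$ and has an $m$-witness $C$. Since $C$ is not a witness for $(G,P,t)$, we have $y\in\core(C)$. As $N[x]\subseteq N[y]$, the vertex $x$ can replace $y$ in any independent set. Hence $x\notin C$, $\alpha(C+x)=\alpha(C)$ and $\core(C+x)\subseteq\core(C)-y$. Also $\comp(C+x)=\comp(C)$. So $C+x$ is an $m$-witness for $(G,P,t)$, a contradiction.

\smallskip\noindent
\textbf{Choice of $y$.} By the claims, the simplicial vertices form an independent set $\Sigma$ disjoint from $P$. By Lemma~\ref{lem:rules}(2), there is no isolated vertex. We find $y\in P$ with $N(y)=D\sqcup Z$, where $Z$ is a clique, $\emptyset\ne D\subseteq\Sigma$, and $N(d)\subseteq Z+y$ for all $d\in D$.

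If $t\le2$, let $y$ be a simplicial vertex of $G\setminus\Sigma$, and put $D=N(y)\cap\Sigma$. Then $D\ne\emptyset$ because $y\notin\Sigma$, and the other properties follow.

Otherwise $G$ is strongly chordal. By Lemma~\ref{lem:rules}(3) and minimality, the neighbor of a leaf has no other simplicial neighbor. Let $G^-$ be obtained by deleting all leaves of $G$, and let $y$ be a simple vertex of $G^-$. Suppose that $y$ is adjacent to no leaf of $G$. Then $y$ is simplicial in $G$ of degree at least two, and its neighbors lie in $P$ and are adjacent to no leaf. So two of them satisfy $N[z]\subseteq N[z']$. Then $\beta(S)=\beta(S-z')+1$ for all $S\supseteq P$. Hence $(G\setminus z',P-z',t-1)$ has level $m$, and its witness gives a contradiction. Thus $y$ is adjacent to exactly one leaf $d$, and we put $D=\{d\}$. Note that the sets $N_{G^-}[z]$, $z\in Z$, form a chain.

In both situations, apply Lemma~\ref{lem:rules}(1) to every vertex of $Z\setminus P$, and then Lemma~\ref{lem:rules}(3) to pairs in $D$ as long as possible. Let $G'$ be the resulting induced subgraph, and keep the letters $Z$ and $D$ for what remains of these sets. From now on, neighborhoods are taken in $G'$. The triple $(G',P\cup Z,t)$ has level $m$, the set $D$ is nonempty, and the sets $N(d)$, $d\in D$, are pairwise incomparable. Moreover, $|Z|=\beta(Z+y)\le t$. Put
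\[
V_0=V(G')\setminus N[y],\qquad P_0=P\cap V_0,\qquad\CC=\CC(G',P\cup Z,t).
\]

Say that $z$ \emph{extends} a set $S$ if $\alpha(S+z)>\alpha(S)$. When $D$ consists of a single leaf $d$, we have the following two facts.
\begin{enumerate}[label=(\Alph*)]
\item The quotient $\CC_d$ is spanned by the sets $S\cup Z+y$ such that $P_0\subseteq S\subseteq V_0$, $\beta(S)=t-|Z|$, and no vertex of $Z$ extends $S$. Indeed, $\alpha(S\cup Z+y)=\alpha(S)+1$ and $\alpha(S\cup Z+y+d)=\alpha(S\cup Z)+1$.
\item Let $C$ be an $(m-1)$-witness for $(G'[V_0\cup Z],P_0\cup Z,t-1)$ that has a maximum independent set disjoint from $Z$. Then $C+y+d$ is an $m$-witness for $(G,P,t)$. Indeed, $\alpha$ and $\beta$ both increase by one, the new core is contained in $\core(C)\subseteq P_0$, and the number of components does not decrease because $Z$ is a clique.
\end{enumerate}

The next four cases are exhaustive. For $t\le2$, we are in Case I or II when $|Z|\le1$, and in Case I or IV when $|Z|=2$. In the strongly chordal situation, we are in Case I when $Z=\emptyset$. Otherwise the vertex $w\in Z$ with $N_{G^-}[w]$ smallest puts us in Case II or III.

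\smallskip\noindent
\textbf{Case I:} $D=\{d\}$ and $N(d)=Z+y$. Then $y$ is simplicial in $G'$. The proof of Claim 1, applied to $(G',P\cup Z,t)$, gives an $m$-witness whose core lies in $P_0+y\subseteq P$.

\smallskip\noindent
\textbf{Case II:} $D$ consists of a leaf $d$, and some $w\in Z$ satisfies $N[w]\subseteq N[z]$ for all $z\in Z$. If a vertex of $Z$ extends $S\subseteq V_0$, then so does $w$. By (A), the complex $\CC_d$ is therefore $\CC_w(G'[V_0+w],P_0,t-|Z|)$ with degrees raised by $|Z|+1$. So this triple has level $m-1$, and has an $(m-1)$-witness $C$. Since $w\notin\core(C)$, fact (B) applies.

\smallskip\noindent
\textbf{Case III:} $D$ consists of a leaf $d$, and some $w\in Z$ is adjacent to a leaf $x\in V_0\setminus P$ with $N[w]-x\subseteq N[z]$ for all $z\in Z$.

Write the sets $S$ in (A) as $T$ or $T+x$, where $P_0\subseteq T\subseteq V_0-x$ and $\beta(T)=t-|Z|$. The set $T+x$ occurs exactly when no vertex of $Z-w$ extends $T$. The set $T$ occurs exactly when, in addition, $w$ does not extend $T$. Thus $\CC_d$ is the mapping cone of the surjective chain map that deletes $x$. So it has the same homology as the kernel of this map. The kernel is spanned by the sets $T\cup Z+x+y$ for which $w$ is the only vertex of $Z$ extending $T$.

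We have $\alpha(T\cup Z+x)=\alpha(T\cup(Z-w))+1$. Hence the same sets $T$ are characterized by $\beta(T\cup Z)=t-1<\beta(T\cup Z+x)$. The kernel is therefore $\CC_x(G'[V_0\cup Z],P_0\cup Z,t-1)$ with degrees raised by two. So this triple has level $m-1$, and has an $(m-1)$-witness $C$.

By (B), we may assume that every maximum independent set of $G[C]$ meets $Z$. Then $x\notin C$. Indeed, if $x\in C$, then some maximum independent set misses $x$ and so contains $w$, and exchanging $w$ for $x$ would give one that avoids $Z$. Put $C'=(C\setminus Z)+w+x$. Then $\alpha(C')=\alpha(C\setminus Z)+1=\alpha(C)$. For each maximum independent set $F$ of $G[C]$, both $(F\setminus Z)+w$ and $(F\setminus Z)+x$ are maximum independent sets of $G[C']$. Hence $\core(C')\subseteq\core(C)\setminus Z$. Furthermore,
\[
\beta(C')=\beta(C)+2-|C\cap Z|,\qquad\comp(C')\ge\comp(C),
\]
the inequality because every component of $G[C]$ that avoids $Z$ is a component of $G[C']$. If $|C\cap Z|=1$, the vertex of $C\cap Z$ lies in $\core(C)$. So in all cases $\cost(C')\le\cost(C)$, and (B) applies to $C'$.

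\smallskip\noindent
\textbf{Case IV:} $t=2$, $Z=\{z,z'\}$, and Case I does not hold. Let $Y$ be the triangle $Z+y$. A set $S\supseteq Y$ satisfies $\beta(S)\le2$ if and only if $(S\setminus Y)+u$ is independent for some $u\in Y$. Up to symmetry, there are three possibilities for $D$. In each we find a graph $H$ such that $(H,P_0,0)$ has level $m-1$. All identifications below remove $Y$, and so lower degrees by three.
\begin{enumerate}[label=(\alph*)]
\item $D=\{d\}$ and $N(d)=\{y\}$. Let $H$ be $G'[V_0\cup Z]$ with the edge $zz'$ removed. In $\CC_z(H,P_0,0)$, the sets that contain no neighbor of $z'$ span a subcomplex. It is acyclic, being a cone with apex $z'$. The quotient is spanned by the independent sets $S$ with $P_0\subseteq S\subseteq V_0$ that contain a neighbor of $z$ and a neighbor of $z'$. By (A), this is $\CC_d$.
\item $D=\{d\}$ and $N(d)=\{y,z\}$. Let $H=G'[V_0+z']$. Both $\CC_d$ and $\CC_{z'}(H,P_0,0)$ are spanned by the independent sets $S$ with $P_0\subseteq S\subseteq V_0$ that contain a neighbor of $z'$.
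\item $D=\{d,d'\}$, $N(d)=\{y,z\}$ and $N(d')=\{y,z'\}$. Let $H=G'[V_0\cup Z]$. Replacing $d$ by $z'$ and $d'$ by $z$ identifies $\CC$ with $\CC(H,P_0,0)$.
\end{enumerate}

The graph $H$ is a chordal graph with at most one edge removed, so it is weakly chordal. Indeed, adding at most one edge to a cycle of length at least five, or to its complement, leaves an induced cycle of length at least four. As $(H,P_0,0)$ has level $m-1$, the set $P_0$ is independent. By Hochster's formula and Woodroofe's theorem, $H\setminus N_H[P_0]$ has an induced matching $M$ with $|M|+|P_0|\ge m-1$. Put $C=V(M)\cup P_0$, and enlarge $C$ as follows.

If $|C\cap Z|\le1$, add $y$ and a vertex of $D$ that has no neighbor in $C$. This creates a new isolated edge, or turns an edge of $M$ into a path on four vertices. If $Z\subseteq C$ in (a), add $y$ and $d$. This turns two edges of $M$ into a triangle with a leaf at each vertex. If $Z\subseteq C$ in (c), then $zz'\in M$, and adding $d$ and $d'$ turns this edge into a path on four vertices. In each case the new set has independence number $|M|+|P_0|+1$, core $P_0$, and cost at most $2$. So it is an $m$-witness for $(G,P,t)$.

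Every case gives a contradiction, and the proof is complete.
\end{proof}

One further lemma is needed for the third power.

\begin{lemma}\label{lem:linear}
Let $G$ be chordal with $\beta(G)\ge3$ and $\ind(G,3)=1$. Then $\reg(I(G)^{\{3\}})=4$.
\end{lemma}
\begin{proof}
The supports of the minimal generators are $3$-admissible, so they are exactly the cliques of size four. Let $\Omega$ be a clique of maximum size.

Suppose that $pq$ is an edge outside $\Omega$. Since $G$ has no induced $4$-cycle, we may assume that $N(p)\cap\Omega\subseteq N(q)\cap\Omega$. Choose $u\in\Omega\setminus N(q)$. There is also $u'\in\Omega\setminus N(p)$ with $u'\ne u$, since otherwise $\Omega-u+p+q$ would be a larger clique. Let $u''$ be a third vertex of $\Omega$. Then $\beta(\{p,q,u,u',u''\})\ge3$, but this set contains no clique of size four. This contradiction shows that $V\setminus\Omega$ is independent.

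List first the generators supported in $\Omega$, in lexicographic order, and then the others in any order. The first group has linear quotients. A generator in the second group is $d\,\x_T$ with $d\notin\Omega$ and $T\subseteq\Omega$. The colon of the earlier generators by it contains all variables of $\Omega\setminus T$, and an earlier generator divisible by none of these has the form $d'\x_T$. So the ideal has linear quotients, and hence a linear resolution.
\end{proof}

\begin{theorem}\label{thm:small}
Let $G$ be a chordal graph and $1\le k\le\beta(G)$.
\begin{enumerate}
\item If $k\le3$, then $\reg(I(G)^{\{k\}})=\ind(G,k)+k$.
\item If $G$ is strongly chordal, then $\reg(I(G)^{\{k\}})\le\max\{\ind(G,k),k-1\}+k$. Consequently, $\reg(I(G)^{\{k\}})=\ind(G,k)+k$ whenever $\ind(G,k)\ge k-1$, and in particular for $k\le\nu_1(G)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Put $m=\reg(I(G)^{\{k\}})-k$, so that $m\ge\ind(G,k)\ge1$ by \eqref{eq:lower}. By Hochster's formula, $(H,\emptyset,k-1)$ has level $m$ for some induced subgraph $H$. Under either hypothesis, Proposition~\ref{prop:witness} gives a set $C$ with
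\[
\core(C)=\emptyset,\qquad\alpha(C)\ge m,\qquad\beta(C)\le\comp(C)+k-1.
\]
Since chordal graphs are perfect, $C$ has a partition into $\alpha(C)$ cliques. None of them is a single vertex, as such a vertex would lie in $\core(C)$. Hence $\beta(C)\ge\alpha(C)\ge m$. So if $m\ge k$, then $C$ is $k$-admissible and $m=\ind(G,k)$.

This proves (2), once we note that for $k\le\nu_1(G)$ the vertex set of a maximum induced matching is $k$-admissible. For (1), the only remaining way to have $m>\ind(G,k)$ is $k=3$, $m=2$ and $\ind(G,3)=1$. Lemma~\ref{lem:linear} excludes this.
\end{proof}

We close by showing that the numerical hypotheses in Theorem~\ref{thm:small} cannot be relaxed. The split graph in the first example is of the kind constructed by Selvaraja \cite{Sel}.

\begin{example}\label{ex:sun}
Let $H$ consist of a clique $\{x_1,\dots,x_4\}$ and an independent set $\{y_1,\dots,y_4\}$, where $x_i$ is adjacent to $y_i$ and $y_{i+1}$, with indices modulo $4$. Then $\beta(H)=4$, and
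\[I(H)^{\{4\}}=x_1x_2x_3x_4\,(y_1y_3,\ y_2y_4)\]
has regularity $7$. Suppose that $C\subseteq V(H)$ has empty core and $\alpha(C)\ge3$, and let $Y$ be the set of vertices $y_i$ in $C$. Then $\alpha(C)=|Y|$, since otherwise $Y\subseteq\core(C)$. So $y_{i-1},y_i,y_{i+1}\in Y$ for some $i$, and then $y_i\in\core(C)$, a contradiction.

Now let $k\ge4$, and let $G$ be the disjoint union of $H$ and a graph $H'$ consisting of $k$ disjoint edges. Then $\nu_1(G)>k$ and $\ind(G,k)\le k+2$. On the other hand, the bound for disjoint unions in \cite[Theorem 3.6]{CDRS}, together with \eqref{eq:lower}, gives
\[
\reg(I(G)^{\{k\}})\ge\reg(I(H)^{\{4\}})+\reg(I(H')^{\{k-3\}})-1\ge2k+3>\ind(G,k)+k.
\]
\end{example}

\begin{example}\label{ex:strong}
Let $G$ consist of the two cliques $\{b,b',u_1,u_2\}$ and $\{b,b',u_3,u_4\}$, with a leaf $y_i$ attached to each $u_i$. This graph is strongly chordal; it arises from a block graph by duplicating one vertex. We have $\beta(G)=5$ and
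\[I(G)^{\{5\}}=bb'u_1u_2u_3u_4\,(y_1y_2,\ y_3y_4).\]
The $5$-admissible sets are the supports of the two generators, so $\ind(G,5)=3$. However, $\reg(I(G)^{\{5\}})=9$.
\end{example}

\begin{remark}
By Theorem~\ref{thm:chordal} and Proposition~\ref{prop:symb}, every chordal graph satisfies $\reg(I(G)^{\{k\}})\le\reg(I(G)^{[k]})$ for $1\le k\le\nu(G)$, and the right-hand side is independent of the field. For $k=1$, Woodroofe's theorem extends Theorem~\ref{thm:chordal} to weakly chordal graphs. We do not know whether this extension holds for all $k$.
\end{remark}

\end{document}
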